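\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Transition to ellipticity without instability in first-order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order system that is not hyperbolic at the initial time has an ill-posed Cauchy problem, by theorems of Lax, Mizohata and M\'etivier. Lerner, Nguyen and Texier proved ill-posedness also for two types of transition from initial hyperbolicity to ellipticity. We show that for general transitions this conclusion is false. We construct a linear system with $C^\infty$ coefficients which is hyperbolic at $t=0$, has non-real eigenvalues at every point with $t>0$, and is well-posed in $L^2$ and in every $H^s$, $s\ge0$, with no loss of derivatives, local uniqueness and finite speed of propagation. The imaginary parts can be made to exceed any prescribed function that is flat at $t=0$. This threshold is exact: for quasi-linear systems, in any dimension and with any multiplicities, $L^2$ stability forces the imaginary parts to be flat at generic points.
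\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem, with data at $t=0$, for systems
\begin{equation}\label{sys}
\p_tu+\sum_{1\le j\le d}A_j(t,x,u)\p_{x_j}u=F(t,x,u),
\end{equation}
where $t\ge0$, $x\in\R^d$, $u(t,x)\in\R^N$, and the coefficients are real and $C^\infty$. Along a smooth solution $\phi$, the principal symbol and its \emph{defect of hyperbolicity} are
\[
A(t,x,\xi)=\sum_j\xi_jA_j(t,x,\phi(t,x)),\qquad
\gamma(t,x,\xi)=\max\{|\operatorname{Im}\mu| : \mu\in\operatorname{sp}A(t,x,\xi)\}.
\]
In the terminology of \cite{LNT}, the symbol is \emph{hyperbolic} where $\gamma=0$ and \emph{elliptic} where $\gamma>0$. Suppose it is hyperbolic at $t=0$ and elliptic for $t>0$. Must the Cauchy problem be ill-posed?

The answer is no, even for linear systems (Theorem \ref{th:flat}). We also determine exactly which lower bounds $\gamma\ge\varphi(t)|\xi|$ are compatible with well-posedness in $L^2$ (Theorem \ref{th:finite} and Corollary \ref{cor}). Theorem \ref{th:late} deals with transitions at a positive time. The technical result behind the constructions is Theorem \ref{th:main}.

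\subsection{Hyperbolicity and well-posedness: earlier results}\label{sec:hist}

For linear systems, Lax \cite{Lax} and Mizohata \cite{Mi} proved that well-posedness requires $\gamma=0$ at the initial time; see also Ivrii and Petkov \cite{IP}. If arbitrary source terms are allowed, the same conclusion holds at positive times, since a source can be switched on at any moment. Wakabayashi \cite{W} treated nonlinear equations with sources. M\'etivier \cite{M1} proved instability of initially elliptic nonlinear systems under perturbations of the data alone. Here too, only the data are perturbed.

Transitions were first studied by Lerner, Morimoto and Xu \cite{LMX}, for complex scalar equations. Lerner, Nguyen and Texier \cite{LNT} considered systems in which a double eigenvalue leaves the real axis, with $\gamma$ of size $t^{1/2}$ or $t$. They proved that the flow cannot be H\"older continuous, with exponent above $1/2$, from any $H^m$ to $W^{1,\infty}$. Morisse \cite{Mo} obtained instability in Gevrey spaces. Ndoumajoud and Texier \cite{NT} obtained non-existence of Sobolev solutions for transitions with $\gamma$ of size $t$. These works all assume a transition of a specific type, and all conclude that the problem is ill-posed.

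There is a simple reason to expect that conclusion in general. Take a real linear system with coefficients independent of $x$. The determinant of its fundamental matrix $S(t,\xi)$ has modulus independent of $\xi$. A polynomial bound on $S$ thus gives one on $S^{-1}$. The problem is then well-posed from every initial time, so that $\gamma\equiv0$. We show that this argument has no counterpart for smooth variable coefficients.

\subsection{A well-posed transition to ellipticity}

A function $\varphi$ is \emph{flat} if $\varphi(t)=O(t^\ell)$ as $t\to0$, for every $\ell$. We write $C_b^\infty$ for functions that are bounded with all their derivatives.

\begin{theo}\label{th:flat}
Let $\varphi:(0,1]\to(0,\infty)$ be flat. There are $T>0$ and real $32\times32$ matrices $A,B\in C_b^\infty([0,T]\times\R)$, vanishing to infinite order at $t=0$, such that the system
\begin{equation}\label{lin}
\p_tu+A(t,x)\p_xu+B(t,x)u=0
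\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] For all $0<t\le T$ and all $x\in\R$, the matrix $A(t,x)$ has an eigenvalue with imaginary part at least $\varphi(t)$.
\item[(ii)] For every $s\ge0$, every $u_0\in H^s(\R)$ is the datum of a solution $u\in C^0([0,T],H^s)$, and
$\sup_t\|u(t)\|_{H^s}\le C_s\|u_0\|_{H^s}$.
\item[(iii)] Let $I$ be a bounded open interval and $T'\le T$. If $u\in C^0([0,T'],L^2(I))$ solves \eqref{lin} and $u(0)=0$, then $u(t,x)=0$ wherever $\operatorname{dist}(x,\p I)>t$.
\end{itemize}
\end{theo}

By (ii) and (iii), every $C^\infty$ datum generates a unique $C^\infty$ solution. The flow is Lipschitz from $H^2$ to $W^{1,\infty}$, locally and globally, so the system is not ill-posed in the sense of \cite[Definition 1.1]{LNT}. By the Lax--Mizohata theorem, the same system is ill-posed from every initial time in $(0,T)$.

\subsection{Defects of finite order}

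Flatness cannot be removed. Let $U\subset\R^d$ be bounded and open, and let $\phi\in C^\infty([0,T]\times\overline U)$ solve \eqref{sys}.

\begin{defi}\label{def:stable}
The solution $\phi$ is \emph{$L^2$-stable} if there is $C$ with the following property. For each $f\in C_c^\infty(U)$ and all small $\e>0$, depending on $f$, system \eqref{sys} has a solution $u$ with $u(0)=\phi(0)+\e f$ and
\[
\|u\|_{W^{1,\infty}((0,T)\times U)}\le C,\qquad
\sup_t\|u(t)-\phi(t)\|_{L^2(U)}\le C\e\|f\|_{L^2}.
\]
\end{defi}

This is the usual stability estimate of symmetric systems. It holds at $\phi=0$ for any linear system satisfying (ii).

\begin{theo}\label{th:finite}
If $\phi$ is $L^2$-stable, then for every $\ell$ the estimate $\gamma(t,x,\xi)=O(t^\ell)$ holds at all points of a dense open subset of $U\times(\R^d\setminus\{0\})$. In particular $\gamma(\cdot,x,\xi)$ is flat for a residual set of $(x,\xi)$.
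\end{theo}

No assumption is made on multiplicities. Theorems \ref{th:flat} and \ref{th:finite} together give the threshold.

\begin{cor}\label{cor}
Let $\varphi:(0,1]\to(0,\infty)$. A smooth linear system satisfying {\rm(i)} and {\rm(ii)} for some $T>0$ exists if and only if $\varphi$ is flat.
\end{cor}

\subsection{Transitions at a positive time}

When the data are posed before the transition, no degeneracy of the transition is needed.

\begin{theo}\label{th:late}
Let $A^0(t)$, $t\ge0$, be a smooth family of real $p\times p$ matrices, let $\Lambda$ be a real diagonal matrix of size $7p$, and let $T>0$. There is a smooth linear system on $[0,\infty)\times\R$, with unknown $u=(w,v)\in\R^p\times\R^{7p}$, which is hyperbolic whenever $A^0(t)$ has real spectrum, and which for $t\ge T$ reads
\[
\p_tw+A^0(t)\p_xw=0,\qquad \p_tv+\Lambda\p_xv=0 .
\]
Every $u_0\in H^s$, $s\ge0$, generates a unique solution in $C^0([0,\infty),L^2)$. It satisfies $\|u(t)\|_{H^s}\le C_s\|u_0\|_{H^s}$, and $w\equiv0$ for $t\ge T$.
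\end{theo}

For example, take $T=1/2$, $A^0(t)=\left(\begin{smallmatrix}0&1\\1-t&0\end{smallmatrix}\right)$, and $\Lambda$ with distinct non-zero entries. Then \cite[Theorem 1.3]{LNT} gives instability for data posed at $t=1$. No datum posed at $t=0$ excites this instability.

\subsection{Remarks}

A direct sum of $d$ copies of \eqref{lin}, one for each coordinate, gives a well-posed system in $\R^d$ with $\gamma\ge\varphi(t)\max_j|\xi_j|$.

We have not tried to minimize the size. System \eqref{lin} is a sum of four systems of size $8$. Each is elliptic on a union of small cells which accumulate at every point of the initial line, and together the cells cover $\{t>0\}$.

Theorem \ref{th:finite} allows no loss of derivatives, and concerns generic points. We do not decide whether a defect of finite order and high multiplicity is compatible with well-posedness with a loss of derivatives.

\section{Shears and the main technical result}

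\subsection{Notation}

In Sections 2 to 4 we have $x\in\R$ and $u\in\C^4$, and systems are written
\begin{equation}\label{csys}
\p_tu=A(t,x)\p_xu+B(t,x)u
\end{equation}
with complex matrices. Taking real and imaginary parts gives a real system of size $8$, whose eigenvalues are those of $A$ and their conjugates.

We write $D=-i\p_x$, and $\|\cdot\|_s$ for the norm of $H^s(\R)$ and for the operator norm on $H^s$. An operator has \emph{reach} $\rho$ if its kernel is supported in $|x-x'|\le\rho$. It is \emph{smoothing} if $|a|_s:=\|a\|_{H^{-s}\to H^s}$ is finite for all $s$. Testing against derivatives of Dirac masses shows that its kernel is then in $C_b^\infty$, with $C^k$ norm at most $C_k|a|_{k+1}$. A family $a_\la$ is \emph{negligible} if $|a_\la|_s=O(\la^{-\infty})$ for every $s$.

Two smooth cut-offs with values in $[0,1]$ are fixed throughout. The first, $\psi$, is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. The second, $\chi$, is supported in $[-3/5,3/5]$ and satisfies $\sum_{l\in\Z}\chi(\cdot-l)=1$. We define $\check\psi$ by $\psi(\zeta)=\int e^{i\zeta z}\check\psi(z)\,dz$.

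For $j\ne j'$ and a scalar operator $a$, the \emph{shear} $E_{jj'}(a)=I+e_j\,a\,e_{j'}^T$ adds $au_{j'}$ to $u_j$.

\subsection{Moves and programs}

\begin{defi}
A \emph{move} from component $j'$ to component $j\neq j'$ consists of $y_0,y_1\in\R$ and $\alpha,\beta\in C_b^\infty([0,1]\times\R)$, with $y_0\ne y_1$ unless $\alpha=0$. With $y(\tau)=(1-\tau)y_0+\tau y_1$, it defines the shears $E_{jj'}(a^\tau)$, $0\le\tau\le1$, where
\[
a^\tau v(x)=\int_0^\tau\Big(\alpha(\tau',x)\,v'(x+y(\tau'))+\beta(\tau',x)\,v(x+y(\tau'))\Big)\,d\tau' .
\]
For a given integer $k$, its \emph{cost} is $|y_0|+|y_1|+\|\alpha\|_{C^k}+\|\beta\|_{C^k}$.

A \emph{program} is a finite sequence of moves. Its \emph{states} are the operators obtained by composing the complete shears ($\tau=1$) of the first few moves, followed by a partial shear of the next move. Its \emph{result} is the last state.
\end{defi}

An integration by parts in $\tau'$ shows that $a^\tau$ is bounded on every $H^s$. We will use two further observations.

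First, a program has an \emph{inverse}: reverse the order of the moves, exchange $y_0$ and $y_1$, and replace $(\alpha,\beta)(\tau)$ by $-(\alpha,\beta)(1-\tau)$. The costs are unchanged. Run after the program, the inverse passes through the same states in reverse order.

Second, let $c$ be smoothing, with reach $\rho\le1$ and kernel $c(x,x')$. Then $E_{jj'}(c)$ is the result of one move, with $y_1=-y_0=\rho$, $\alpha=0$ and $\beta=2\rho\,c(x,x+y(\tau))$. For this move,
\begin{equation}\label{small}
\text{cost}\le2\rho+C_k|c|_{k+1},\qquad \|c^\tau\|_s\le C_k|c|_{k+1}\quad(s=0,\dots,k).
\end{equation}

\begin{lem}\label{lem:prog}
Consider a program of $M$ moves, each of cost at most $\e$, and a compact time interval $J$ with $|J|\le1$. There is a system \eqref{csys}, with $C_b^\infty$ coefficients that vanish near the endpoints of $J$, such that:
\begin{itemize}
\item[(a)] the spectrum of $A$ is real, and $\|A\|_{C^k}+\|B\|_{C^k}\le C_k(M/|J|)^{k+1}\e$;
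\item[(b)] data in $H^s$ at the left endpoint generate solutions in $C^0(J,H^s)$. At each time, the solution operator is a state followed by a translation of one component. At the right endpoint it is the result;
\item[(c)] solutions that are continuous in time with values in $L^2_{\rm loc}$ are locally unique, with speed of propagation at most $\sup|A|$.
\end{itemize}
\end{lem}

\begin{proof}
Consider one move and $J=[0,1]$. Let $\tau(t)$ increase smoothly from $0$ to $1$, with $\tau'$ supported in $[2/5,3/5]$. Let $Y(t)$ be the product of $y(\tau(t))$ and a fixed function in $C_c^\infty((0,1))$ equal to $1$ on $[2/5,3/5]$. Take
\[
\p_tu_{j'}=Y'(t)\p_xu_{j'},\qquad
\p_tu_j=\tau'(t)\big(\alpha(\tau(t),x)\p_xu_{j'}+\beta(\tau(t),x)u_{j'}\big),
\]
and keep the other components constant. The eigenvalues are $Y'$ and $0$. Solving first for $u_{j'}$ and then for $u_j$ gives (c), and gives
\[
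u_{j'}(t,x)=u_{j'}(0,x+Y(t)),\qquad u_j(t)=u_j(0)+a^{\tau(t)}u_{j'}(0).
\]
In general, rescale each move to an interval of length $|J|/M$ and concatenate.
\end{proof}

\subsection{Large shears from small coefficients}

\begin{defi}\label{def:adm}
A family of scalar operators $a_\la$, where $\la\to\infty$, is \emph{admissible} if $a_\la$ has reach $O(\la^{-1/2})$ and
\[
a_\la=\epsilon\,(1-\psi(D/\la))+a^\flat_\la+\text{\rm negligible}.
\]
Here $\epsilon\in\{-1,0,1\}$, $\sup_\la\|a^\flat_\la\|_0<\infty$, and $a_\la^\flat=\Pi_\la a_\la^\flat\Pi_\la$, where $\Pi_\la$ is the projection onto the frequencies $\la\le|\xi|\le12\la$.
\end{defi}

\begin{theo}\label{th:main}
Let $a_\la$ be admissible and $j\ne j'$. There are constants $C_0,C_1,\dots$ such that for every $k\ge1$ there is $\kappa>0$ with the following property. If $\la$ is large enough and $\la^{-\kappa}\le|J|\le1$, then there is a system on $J$, given by Lemma \ref{lem:prog}, such that
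\[
\|A\|_{C^k}+\|B\|_{C^k}\le1/k .
\]
Its solution operator has norm at most $C_s$ on $H^s$ at all times, for $s=0,\dots,k$, and equals $E_{jj'}(a_\la)$ at the right endpoint.
\end{theo}

It is essential that the constants $C_s$ do not depend on $k$.

\subsection{On the proofs}

Here is an informal outline. An admissible operator may shift frequencies by about $\la$. A coefficient that does so directly, and is small in $C^k$, has size at most $\la^{-k}$. We therefore contract the target modes by a large power of $\la$, add a tiny term, and undo the contraction, which magnifies that term. The contraction is a product of shears, so it must be paid for by expanding other modes. We spread the expansion over about $\log\la$ disjoint sets of modes, and none of them grows by more than a factor $2$. The solution operator from the left endpoint thus stays bounded, although solution operators between intermediate times are large.

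In Section \ref{sec:flat}, such shears carry a linear constraint on the solution from frequency $2^{n+1}$ down to frequency $2^n$. As $t\downarrow0$ the constraint recedes to infinite frequency, and so it places no condition on the datum. At positive times it makes one component analytic on many small intervals. On these intervals a Cauchy--Riemann equation can be run without harm.

Building smooth coefficients from blocks of increasing frequency that accumulate at one time is a classical device, used by Pli\'s \cite{P} and by Colombini and Spagnolo \cite{CS} to destroy uniqueness or solvability. Identity \eqref{white} below is a form of Whitehead's lemma. The contraction step is analogous to the algorithmic cooling of Schulman and Vazirani \cite{SV}, and the receding constraint is a version of Hilbert's hotel.

\section{Proof of Theorem \ref{th:main}}

\subsection{Scales}

Relabel the components so that $(j,j')=(1,3)$, and write $a=a_\la$. Fix $k$ and set
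\[
\kappa=\frac1{2(k+2)(4k+9)},\qquad \om=\la^\kappa,\qquad L=\om^{4k+8},\qquad K=\lceil(2k+4)\log_2\la\rceil .
\]
Then $(\om L)^{k+2}=\la^{1/2}$. In this section $\la$ is large depending on $k$, and the constants in $O(\cdot)$ may depend on $k$. Constants written $C$ or $C_s$ do not. Operators are called \emph{bounded} if their norms on $H^s$ are at most $C_s$ for $s=0,\dots,k$.

It suffices to find a program with result $E_{13}(a)$, with bounded states, and with at most $\om^2$ moves of cost $O(\om^2/L)$. Indeed, for $|J|\ge1/\om$, Lemma \ref{lem:prog} then gives coefficients of $C^k$ norm $O(\om^{3k+5}/L)=o(1)$.

We will use the following bound, valid for any interval $Z$ and proved by integration by parts:
\begin{equation}\label{ibp}
\Big|\zeta\int_Z\Psi(z)e^{i\zeta z}dz\Big|\le\min\Big(|\zeta|\,\|\Psi\|_{L^1(Z)},\ 2\sup_Z|\Psi|+\|\Psi'\|_{L^1(Z)}\Big).
\end{equation}

\subsection{The high-pass part}

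Let $\Psi(z)=\int_{-\infty}^z\check\psi-\mathbf 1_{z>0}$. On each half-line, $\Psi$ decreases rapidly with all its derivatives. Put
\[
Hv(x)=\la^{-1}\int\psi(2z/\om)\Psi(z)\,v'(x+z/\la)\,dz .
\]
Integrating by parts,
\[
Hv(x)=v(x)-\int\Big(\psi(2z/\om)\check\psi(z)+\tfrac2\om\psi'(2z/\om)\Psi(z)\Big)v(x+z/\la)\,dz .
\]
The function in parentheses differs from $\check\psi$ by $O(\om^{-\infty})$ in the Schwartz class. Hence $H-(1-\psi(D/\la))$ is negligible. The reach of $H$ is $\om/\la\le\la^{-1/2}$.

Splitting the first integral at $z=0$, we obtain $E_{13}(\epsilon H)$ as the result of two moves of cost $O(\om^{k+1}/\la)$. The states are shears by Fourier multipliers, and they are bounded by \eqref{ibp}. Since $E_{13}(a)=E_{13}(a-\epsilon H)E_{13}(\epsilon H)$, we may assume from now on that $\epsilon=0$. Then $a$ is smoothing, and
\begin{equation}\label{abound}
\|a\|_s\le C_s\quad(s\le k),\qquad |a|_{s}=O(\la^{2s})\quad(s\ge0).
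\end{equation}

\subsection{Fourier multipliers with small frequency shifts}

\begin{lem}\label{lem:mult}
Fix $\mathcal F\in C_c^\infty((\R\setminus\{0\})\times\R)$. For $l\in\Z$ let
\[
f(\xi)=\sum_{q\in\Z}\mathcal F(\xi/\la,\ \xi/L-l-4Kq).
\]
There is a multiplier $f^\natural(D)$ of reach $O(\om/L)$, with $\sup|f^\natural-f|=O(\la^{-\infty})$, such that the following holds uniformly in $l$ and in $|\nu|,|\nu'|\le4KL$. Any shear by $e^{i\nu x}f^\natural(D)e^{i\nu'x}$ is the result of $O(\om)$ moves of cost $O(\om/L)$, and the states have norm at most $C_s$ on $H^s$ for $0\le s\le k+1$.
\end{lem}

\begin{proof}
Write $\mathcal F(\zeta,\zeta')=i\zeta\iint e^{i(\zeta z+\zeta'z')}\Psi(z,z')\,dz\,dz'$, with $\Psi$ in the Schwartz class. Let $h=\pi/(2K)$. By the Poisson formula,
\[
f(\xi)=\frac{i\xi}\la\,h\sum_{p\in\Z}e^{-iphl}\int\Psi(z,ph)\,e^{i\xi(z/\la+ph/L)}\,dz .
\]
Define $f^\natural$ by keeping only $|p|\le\om$ and $|z|\le\om$. Its reach is $O(\om/L)$. By \eqref{ibp}, $\sup|f-f^\natural|=O((\om h)^{-\infty})=O(\la^{-\infty})$.

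The term of index $p$ in $f^\natural(D)$ is the move with $y_0=ph/L-\om/\la$, $y_1=ph/L+\om/\la$, $\beta=0$ and
\[
\alpha=\alpha_p(\tau):=2\om\la^{-1}h\,e^{-iphl}\,\Psi((2\tau-1)\om,ph).
\]
Composition with the two exponentials gives the move with the same $y_0,y_1$ and
\[
(\alpha,\beta)=e^{i(\nu+\nu')x+i\nu'y(\tau)}\,\alpha_p(\tau)\,(1,i\nu').
\]
These functions have $C^k$ norm $O((\om L)^{2k+2}/\la)=O(1/L)$. This proves the bound on the cost.

Every state is a shear by an operator $e^{i\nu x}g(D)e^{i\nu'x}$, where $g$ is a partial sum of partial integrals in the formula for $f$. By \eqref{ibp} and the bound $h\sum_p\langle ph\rangle^{-2}\le C$, we have $|g(\xi)|\le C\min(1,|\xi|/\la)$. The norm of this operator on $H^s$ is
\[
\sup_\xi|g(\xi)|\,\langle\xi+\nu\rangle^s\langle\xi-\nu'\rangle^{-s}.
\]
The supremum over $|\xi|\ge8KL$ is at most $3^sC$. The supremum over $|\xi|\le8KL$ is $O((KL)^{k+2}/\la)=o(1)$.
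\end{proof}

\subsection{Contracting a set of modes}

Fix $\eta,\tilde\eta\in C_c^\infty(\R\setminus\{0\})$ with values in $[0,1]$, such that $\eta=1$ on $1\le|\zeta|\le12$ and $\tilde\eta=1$ on $\operatorname{supp}\eta$. For $1\le l\le4K$ let
\[
\pi_l(\xi)=\eta(\xi/\la)\sum_{q\in\Z}\chi(\xi/L-l-4Kq).
\]
Then $\sum_l\pi_l=\eta(\cdot/\la)$. Let $\pi_l^\natural$ be given by Lemma \ref{lem:mult}.

\begin{lem}\label{lem:pump}
For each $l$ there is a program that involves only components $1$ and $2$, has $O(K\om)$ moves of cost $O(\om/L)$, and has bounded states. Its result $W_l$ has reach $O(K\om/L)$ and satisfies
\[
\|W_l\,e_1\,\pi_l^\natural(D)\|_{k+1}=O(\la^{-2k-4}).
\]
All bounds are uniform in $l$.
\end{lem}

\begin{proof}
Let
\[
g(\xi)=\tilde\eta(\xi/\la)\sum_{q\in\Z}\psi(\xi/L-l-4Kq),\qquad \delta=1-g^2/2 .
\]
Then $1/2\le\delta\le1$, and $\delta=1/2$ on $\operatorname{supp}\pi_l$. We have
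\begin{equation}\label{white}
\begin{pmatrix}\delta&0\\0&1/\delta\end{pmatrix}
=\begin{pmatrix}1&g\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-g/2&1\end{pmatrix}
\begin{pmatrix}1&-g/\delta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\g\delta/2&1\end{pmatrix}.
\end{equation}
The four off-diagonal entries are smooth functions of $g$ that vanish at $g=0$. The terms of the sum defining $g$ have disjoint supports. So each entry is a function $f$ as in Lemma \ref{lem:mult}, with $\mathcal F$ independent of $\la$ and $k$.

For $p=1,\dots,K$, conjugate the multiplier \eqref{white} by $\operatorname{diag}(1,e^{4ipLx})$. We find that
\[
\Delta_p=\operatorname{diag}\big(\delta(D),\ \delta(D-4pL)^{-1}\big)
\]
is a product of four shears, by operators $f(D)e^{-4ipLx}$ and $e^{4ipLx}f(D)$. The function $\delta(\xi-4pL)$ differs from $1$ only if $\xi/L\in l+4p+(-2,2)+4K\Z$. These sets are disjoint for $p=1,\dots,K$. Therefore, for $p\le K$ and all $s$,
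\begin{equation}\label{ideal}
\|\Delta_p\cdots\Delta_1\|_s\le2,\qquad
\Delta_K\cdots\Delta_1\,e_1\,\pi_l(D)=2^{-K}e_1\,\pi_l(D).
\end{equation}

Now replace $f$ by $f^\natural$ in each of the $4K$ shears, and realize these shears by Lemma \ref{lem:mult}. This defines the program, and gives the number of moves, their cost and the reach of $W_l$.

On $H^s$ with $s\le k+1$, each shear has norm at most $C_s$, and the replacement changes it by $O(\la^{-\infty})$. So each partial product changes by at most $4KC_s^{4K}O(\la^{-\infty})$. This is $O(\la^{-\infty})$, because $K=O(\log\la)$. Every state is a perturbed product $\Delta_p\cdots\Delta_1$, $0\le p\le K$, followed by at most four states from Lemma \ref{lem:mult}. By \eqref{ideal} the states are bounded. The last assertion follows from \eqref{ideal} and $2^{-K}\le\la^{-2k-4}$.
\end{proof}

\subsection{Conclusion}

Let $a_l=\pi^\natural_l(D)a$ for $1\le l\le4K$, and $a_0=a-\sum_{l\ge1}a_l$. Since $(1-\eta(D/\la))a^\flat=0$, the operator $a_0$ is negligible. Its reach is $O(\om/L)$. By \eqref{small}, $E_{13}(a_0)$ is the result of one move of cost $O(\om/L)$, with states $I+o(1)$.

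For $l\ge1$, write $W_le_1a_l=e_1c_l+e_2c_l'$. The operators $c_l,c'_l$ are smoothing and have reach $O(\om^2/L)$. By Lemma \ref{lem:pump} and \eqref{abound},
\[
|c_l|_{k+1}+|c_l'|_{k+1}=O(\la^{-2}).
\]
As $W_l$ does not involve the third component, we have the exact identity
\[
E_{13}(a_l)=W_l^{-1}\,E_{13}(c_l)\,E_{23}(c'_l)\,W_l .
\]
So $E_{13}(a_l)$ is the result of the program of Lemma \ref{lem:pump}, then two moves \eqref{small}, then the inverse program. We run these blocks for $l=1,\dots,4K$, and finish with the move for $a_0$. The result is $E_{13}(a)$. There are $O(K^2\om)$ moves, which is fewer than $\om^2$, and each has cost $O(\om^2/L)$.

It remains to bound the states. Let $S_l=E_{13}(a_1+\dots+a_l)$. The $S_l$ are bounded, by \eqref{abound} and because $|\pi_1^\natural+\dots+\pi_l^\natural|\le2$. In the three parts of block $l$, the states have the respective forms
\[
W'S_{l-1},\qquad (I+O(\la^{-2}))\,W_lS_{l-1},\qquad W'S_l,
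\]
where $W'$ is a state from Lemma \ref{lem:pump}. The third form holds because the inverse program starts from $W_lS_l$. All these operators are bounded. \qed

\section{Proof of Theorem \ref{th:flat}: flat defect of hyperbolicity}\label{sec:flat}

\subsection{The constraints}

Fix $x_*\in\{0,1/2\}$. For $n\ge1$ let
\[
\la_n=2^n,\qquad r_n=\la_n^{-1/2},\qquad m_n=e^{-4i\la_nx},\qquad \sigma_n^\flat=\psi(D/\la_n).
\]
With $\chi_{n,l}=\chi(x/r_n-l-x_*)$ and $\tilde\chi_{n,l}=\psi(x/r_n-l-x_*)$, define
\[
\sigma_n=\sum_{l\in\Z}\chi_{n,l}\,\sigma_n^\flat\,\tilde\chi_{n,l}.
\]
The kernel of $\sigma_n$ is that of $\sigma_n^\flat$ multiplied by $\sum_l\chi_{n,l}(x)\tilde\chi_{n,l}(x')$. This factor equals $1$ for $|x-x'|\le2r_n/5$ and vanishes for $|x-x'|\ge3r_n$. So $\sigma_n$ has reach $3r_n$. Since $\la_nr_n=\la_n^{1/2}$, Schur's lemma, applied to the kernel and its derivatives, shows that $\sigma_n-\sigma_n^\flat$ is negligible.

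Let $\iota_n=1$ for even $n$, and $\iota_n=3$ for odd $n$. Let $p_1(z)=(1-z)(1+2z)$ and $p_2(z)=z(3-2z)$, so that $(1-z)p_1+zp_2=1$. Define
\begin{align*}
P_nu&=(1-\sigma_n)u_{\iota_n}+\sigma_nm_nu_{\iota_n+1},\\
Q_nf&=e_{\iota_n}\,p_1(\sigma_n)f+e_{\iota_n+1}\,m_n^{-1}p_2(\sigma_n)f .
\end{align*}
Then $P_nQ_n=1$ and $P_nQ_{n\pm1}=0$. Put
\[
G_n=(I-Q_nP_{n+1})(I+Q_{n+1}P_n),\qquad \tilde G_n=I+(Q_{n+1}-Q_n)P_n .
\]
Expanding the products, we get
\begin{equation}\label{alg}
P_nG_n=-P_{n+1},\qquad G_n=\tilde G_n-Q_nP_{n+1}.
\end{equation}
Thus $G_n$ maps $\ker P_{n+1}$ into $\ker P_n$, and it agrees with $\tilde G_n$ on $\ker P_{n+1}$.

All these operators have reach $O(r_n)$. A superscript $\flat$ will indicate that every $\sigma$ is replaced by $\sigma^\flat$; this changes them by negligible operators. The $P_n$ are uniformly bounded on $L^2$. Since $P_n^\flat$ annihilates the frequencies $|\xi|\le\la_n$, we have, for $u_0\in H^\infty$,
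\begin{equation}\label{Psmall}
P_nu_0=O(\la_n^{-\infty})\quad\text{in every }H^s .
\end{equation}

\begin{lem}\label{lem:adm}
$G_n$ is a product of eight shears. For $n$ of fixed parity, their entries are admissible families, with $\la=\la_n$.
\end{lem}

\begin{proof}
Each of the two factors of $G_n$ adds to one pair of components a function of the other pair. So it is a product of four commuting shears. Let $\{n',n''\}=\{n,n+1\}$. The four entries of $Q^\flat_{n'}P^\flat_{n''}$ are
\[
p_1(\sigma^\flat_{n'})(1-\sigma^\flat_{n''}),\quad
p_1(\sigma^\flat_{n'})\sigma^\flat_{n''}m_{n''},\quad
m_{n'}^{-1}p_2(\sigma^\flat_{n'})(1-\sigma^\flat_{n''}),\quad
m_{n'}^{-1}p_2(\sigma^\flat_{n'})\sigma^\flat_{n''}m_{n''}.
\]
They are uniformly bounded on $L^2$. The first differs from $1-\sigma_n^\flat$ by a multiplier supported in $\la_n\le|\xi|\le4\la_n$. Since $p_1(1)=p_2(0)=0$, the other three have their input and output frequencies in $\la_n\le|\xi|\le12\la_n$.
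\end{proof}

\begin{lem}\label{lem:prod}
For every $s\ge0$, we have $\|\tilde G_n\tilde G_{n+1}\cdots\tilde G_{m-1}\|_s\le C_s$ uniformly in $n<m$.
\end{lem}

\begin{proof}
Consider first the $\tilde G^\flat_n$. Let $u^m=u$, and for $n<m$ let $u^n=\tilde G_n^\flat u^{n+1}$ and $f_n=P_n^\flat u^{n+1}$.

The difference $u^{n+1}_{\iota_n+1}-u_{\iota_n+1}$ is a sum of terms in the ranges of $m_l^{-1}p_2(\sigma_l^\flat)$, $l\ge n+2$. Its frequencies are therefore at least $8\la_n$. But $\sigma^\flat_nm_n$ only sees frequencies in $[2\la_n,6\la_n]$. Hence
\begin{equation}\label{fn}
f_n=(1-\sigma_n^\flat)u^{n+1}_{\iota_n}+g_n,\qquad g_n:=\sigma_n^\flat m_nu_{\iota_n+1},
\end{equation}
and $\sum_n\la_n^{2s}\|g_n\|_0^2\le C_s\|u\|_s^2$.

Fix $\xi$ and follow the vector $V^n=(\hat u_1^n(\xi),\hat u_3^n(\xi))$, in the $\ell^1$ norm. If $|\xi|\le\la_n$, then $V^n=V^{n+1}$. If $|\xi|\ge4\la_n$, then step $n$ replaces one entry by $0$ and the other by the sum of the two, so $|V^n|\le|V^{n+1}|$. At most two values of $n$ remain, and for these $|V^n|\le C(|V^{n+1}|+|\hat g_n(\xi)|)$. So for all $n$,
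\[
|V^n|\le C\,\Theta(\xi),\qquad
\Theta(\xi):=|\hat u_1(\xi)|+|\hat u_3(\xi)|+\sum_{l:\ \la_l<|\xi|<4\la_l}|\hat g_l(\xi)| .
\]
Since $\|\langle\xi\rangle^s\Theta\|_{L^2}\le C_s\|u\|_s$, this bounds components $1$ and $3$.

At step $n$, the increments of components $2$ and $4$ have frequencies in $[2\la_n,12\la_n]$. They depend only on the frequencies $|\xi|\le4\la_n$ of $f_n$. By \eqref{fn}, their $L^2$ norms are at most
\[
C\big(\|g_n\|_0+\|\Theta\|_{L^2(\la_n\le|\xi|\le4\la_n)}\big).
\]
These frequency intervals have bounded overlap, so the sum of the increments has $H^s$ norm at most $C_s\|u\|_s$.

Thus all products of consecutive $\tilde G_l^\flat$ have norm at most $C_s$. Write $\tilde G_l=\tilde G_l^\flat+N_l$, with $N_l$ negligible, and expand the product. This gives the bound $C_s\prod_l(1+C_s\|N_l\|_s)$, which is finite.
\end{proof}

\subsection{The hyperbolic phases}

Let $t_j=2^{-j}$. Since $\varphi$ is flat, there is a nondecreasing sequence of integers $1\le q_j\le j$, tending to infinity, such that for all large $j$,
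\begin{equation}\label{qj}
\varphi(t)\le2^{-jq_j^2}\qquad(0<t\le2t_j).
\end{equation}
Let $n_j=jq_j$. We define the system on $[t_j,2t_j]$ for $j\ge j_0$, with $j_0$ large.

Divide $[t_j,\frac98t_j]$ into $8(n_{j+1}-n_j)$ equal intervals. On them we realize, by Theorem \ref{th:main}, the shears that make up
\[
G_{n_{j+1}-1},\quad G_{n_{j+1}-2},\quad\dots,\quad G_{n_j},
\]
in this chronological order. For large $j$ and $n\ge n_j$, each interval has length at least $4^{-j}\ge\la_n^{-2/q_j}$. Only finitely many admissible families occur, and $q_j\to\infty$. So for each fixed $k$, Theorem \ref{th:main} applies for all large $j$. We may therefore apply it with $k=k_j$, where $k_j\to\infty$ slowly enough. The coefficients then have $C^{k_j}$ norm at most $1/k_j$.

Let $T_n$ be the time at which $G_n$ is completed. Then $T_n\downarrow0$ and $T_{n_j}=\frac98t_j$. For each integer $s$, the solution operator from the start of $G_n$ to any time before its end is bounded on $H^s$, uniformly in $n$. Indeed, Theorem \ref{th:main} gives this when $k_j\ge s$, and Lemma \ref{lem:prog} covers the finitely many other $j$.

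\subsection{The elliptic phases}

Fix $b\in C_c^\infty((9/8,2))$, supported in $[\tau_0,\tau_2]$, with $b'>0$ on $(\tau_0,\tau_1)$, $b'<0$ on $(\tau_1,\tau_2)$, and $b'=1$ on $[5/4,15/8]$. Fix a smooth $\theta$ with values in $[0,1]$, positive exactly on $(-1/3,1/3)$ and equal to $1$ on $[-1/4,1/4]$. For $n=n_j$ let
\[
b_j(t)=\la_n^{-q_j}b(t/t_j),\qquad \theta_l(x)=\theta(x/r_n-l-x_*),\qquad \vartheta=\sum_l\theta_l,
\]
and $Z(t,x)=x+ib_j(t)\vartheta(x)$. On $[T_n,2t_j]$ the system is
\begin{equation}\label{ell}
\p_tu_{\iota_n}=c\,\p_xu_{\iota_n},\qquad c=\frac{\p_tZ}{\p_xZ},
\end{equation}
and the other components are constant.

We have $|\p_xZ|\ge1$, and both $1/t_j$ and $1/r_n$ are at most $\la_n$. Hence $\|c\|_{C^k}\le C_k\la_n^{k+1-q_j}$, which tends to $0$ for each $k$. Where $\vartheta=1$ we have $\vartheta'=0$, so
\begin{equation}\label{imc}
c=i\,2^{\,j-jq_j^2}\qquad\text{if }\ \tfrac54t_j\le t\le\tfrac{15}8t_j\ \text{ and }\ \operatorname{dist}(x/r_n-x_*,\Z)\le\tfrac14 .
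\end{equation}

\begin{lem}\label{lem:ell}
Let $n=n_j$.
\begin{itemize}
\item[(a)] If $v\in H^s$, $s\in\mathbb N$, and $P_nv=0$, then \eqref{ell} has a solution with $u(T_n)=v$. It is continuous in $H^s$, and $\|u(t)\|_s\le C_s\|v\|_s$ uniformly in $j$.
\item[(b)] Let $u\in C^0([T_n,t'],L^2(I))$ be any solution, on any open interval $I$. If $u(T_n)=0$, then $u\equiv0$. If $t'=2t_j$, then $u(2t_j)=u(T_n)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The constraint reads $v_{\iota_n}=\sigma_nz$, where $z=v_{\iota_n}-m_nv_{\iota_n+1}$. Near $\operatorname{supp}\theta_l$ we have $\chi_{n,l}=1$, and there $v_{\iota_n}$ coincides with $F_l:=\sigma_n^\flat(\tilde\chi_{n,l}z)$. This function is entire, because its frequencies lie in $[-2\la_n,2\la_n]$. A solution is obtained by setting $u_{\iota_n}=F_l(Z)$ near each $\operatorname{supp}\theta_l$, and $u_{\iota_n}=v_{\iota_n}$ elsewhere. That is,
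\[
u_{\iota_n}(t)=v_{\iota_n}+\sum_l\sum_{p\ge1}\frac{(ib_j(t)\theta_l)^p}{p!}\,\p_x^pF_l .
\]
We have $\|\theta_l^p\,\p_x^pF_l\|_s\le C_s(p\la_n)^s(2\la_n)^p\|\tilde\chi_{n,l}z\|_0$. The $\theta_l$ have disjoint supports, and the supports of the $\tilde\chi_{n,l}$ have bounded overlap. So the double sum has $H^s$ norm at most $C_s\la_n^{s+1-q_j}\|v\|_0$. This is uniformly bounded since $q_j\to\infty$.

(b) On each of the two intervals where $b_j$ is strictly monotone, take $y=b_j(t)$ as the time variable. On both intervals, \eqref{ell} becomes
\begin{equation}\label{CR}
(1+iy\vartheta')\,\p_yw=i\vartheta\,\p_xw .
\end{equation}
We claim that a solution $w\in C^0([y_0,y_1],L^2(I))$ of \eqref{CR} that vanishes at $y_0$ or at $y_1$ vanishes identically. Extend $w$ by zero across that endpoint; it remains a solution. Outside $\operatorname{supp}\vartheta$ we have $\p_yw=0$. Over a component of $I\cap\{\vartheta>0\}$, the map $(y,x)\mapsto x+iy\vartheta(x)$ is a diffeomorphism, and it turns \eqref{CR} into the Cauchy--Riemann equation. There $w$ is holomorphic and vanishes on an open set, so it is zero. The remaining values of $x$ form a null set, and the claim follows.

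The claim gives the first assertion. For the second, the two solutions of \eqref{CR} coming from the two time intervals agree at $y=\max b_j$. By the claim they also agree at $y=0$.
\end{proof}

The system is now defined for $0<t\le T:=2t_{j_0}$. Every derivative of its coefficients tends to $0$ uniformly as $t\to0$. So the coefficients extend to elements of $C_b^\infty([0,T]\times\R)$ that vanish to infinite order at $t=0$. We take $j_0$ so large that $\sup|A|\le1/2$.

\subsection{Existence}\label{sec:ex}

Between $T_{n+1}$ and $T_n$ there is at most one elliptic phase, of index $n+1$, followed by the realization of $G_n$. Let $v\in H^\infty$ with $P_mv=0$. By \eqref{alg} and Lemma \ref{lem:ell}, there is a solution on $[T_m,T]$ with $u(T_m)=v$, and it satisfies
\[
P_nu(T_n)=0,\qquad u(T_n)=\tilde G_n\cdots\tilde G_{m-1}v\qquad(n<m).
\]
By Lemma \ref{lem:prod} and the uniform bounds within each phase,
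\begin{equation}\label{apriori}
\sup_{T_m\le t\le T}\|u(t)\|_s\le C_s\|v\|_s\qquad(s\in\mathbb N),
\end{equation}
with $C_s$ independent of $m$.

Given $u_0\in H^\infty$, let $u^m$ be this solution for $v=(I-Q_mP_m)u_0$. The norm of $Q_m$ on $H^s$ grows polynomially in $\la_m$. So by \eqref{Psmall}, both $u^m(T_m)$ and $u^{m+1}(T_m)$ equal $u_0+O(\la_m^{-\infty})$ in every $H^s$. Both lie in $\ker P_m$. By \eqref{apriori}, $u^{m+1}-u^m=O(\la_m^{-\infty})$ on $[T_m,T]$.

Hence $u^m$ converges to a solution $u$ on $(0,T]$, with $\|u(t)\|_s\le C_s\|u_0\|_s$ and $u(T_n)=u_0+O(\la_n^{-\infty})$. By the equation, $\p_tu$ is bounded in every $H^s$. So $u$ is continuous up to $t=0$, and $u(0)=u_0$. Density and interpolation give property (ii).

\subsection{Local uniqueness}\label{sec:un}

Let $u$ be as in (iii). Let $I_\rho$ be the set of points of $I$ at distance more than $\rho$ from $\p I$. For large $n$, let $v_n=\mathbf 1_Iu(T_n)$. Then $v_n\to0$ in $L^2(\R)$.

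Put $\rho_n=T_n-T_{n+1}+Cr_n$, with $C$ so large that $P_n,Q_n,G_n,\tilde G_n$ have reach $\rho_n$. Put $R_n=\sum_{l\ge n}\rho_l$, which tends to $0$. By Lemma \ref{lem:prog}(c) and Lemma \ref{lem:ell}(b),
\[
v_n=G_nv_{n+1}\quad\text{on }I_{\rho_n}.
\]
The first identity in \eqref{alg} then gives $P_nv_n=\pm P_mv_m$ on $I_{2R_n}$, for all $m>n$. Letting $m\to\infty$, we find $P_nv_n=0$ on $I_{2R_n}$. The second identity in \eqref{alg} now gives $v_n=\tilde G_nv_{n+1}$ on $I_{2R_n}$. By iteration,
\[
v_n=\tilde G_n\cdots\tilde G_{m-1}v_m\quad\text{on }I_{3R_n}.
\]
By Lemma \ref{lem:prod}, the right-hand side tends to $0$ as $m\to\infty$. So $u(T_n)=0$ on $I_{3R_n}$.

Only finitely many phases follow $T_n$. Lemma \ref{lem:prog}(c) and Lemma \ref{lem:ell}(b) give $u(t)=0$ on $I_{3R_n+t/2}$ for $t\ge T_n$. Letting $n\to\infty$ proves (iii), with speed $1/2$.

\subsection{Conclusion}

We have built two systems, one for each value of $x_*$. Add the two systems satisfied by $u(\sqrt2\,t,x)$, whose speed of propagation is less than $1$. Take the direct sum of the four on $[0,T/2]$, and separate real and imaginary parts. This is a real system of size $32$ which satisfies (ii) and (iii).

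Let $0<t\le T/2$ and $x\in\R$. Since $\frac{15}8\big/\frac54>\sqrt2$, one of the numbers $t$ and $\sqrt2\,t$ lies in $[\frac54t_j,\frac{15}8t_j]$ for some $j\ge j_0$. For this $j$, one of the two values of $x_*$ satisfies $\operatorname{dist}(x/r_{n_j}-x_*,\Z)\le1/4$. By \eqref{imc} and \eqref{qj}, the corresponding block has an eigenvalue with imaginary part at least $\varphi(t)$. This proves (i). \qed

\section{Proof of Theorem \ref{th:finite}: defects of finite order}

We diagonalize the symbol to higher and higher order in $t$. The first step of the induction is the frozen-coefficient argument of Strang \cite{S}; see also \cite{IP,M2}.

\subsection{The dual estimate}

Let $u$ be as in Definition \ref{def:stable}, and $w=(u-\phi)/\e$. The Lipschitz bound on $u$ gives $|\p_tw+A(t,x,\p_x)w|\le C|w|$. Also $w(0)=f$ and $\|w(t)\|_{L^2}\le C\|f\|_{L^2}$.

Let $M(t,x,\xi)=A(t,x,\xi)^T$. Let $v$ be smooth, with values in $\C^N$ and with compact spatial support in $U$. Integrate the inequality for $w$ against $v$, and take the supremum over $f$. We get
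\begin{equation}\label{dual}
\|v(0)\|_{L^2}\le C\|v(t)\|_{L^2}+C\int_0^t\big(\|\p_tv+M(t',x,\p_x)v\|_{L^2}+\|v\|_{L^2}\big)\,dt' .
\end{equation}

\subsection{The induction}

Let $\Omega\subset U\times(\R^d\setminus\{0\})$ be open. We say that $(H_\ell)$ holds on $\Omega$ if, for small $t\ge0$ and $(x,\xi)\in\Omega$,
\[
\Gamma^{-1}M\Gamma=\Lambda+t^\ell R,\qquad \Lambda=\operatorname{diag}(\mu_1,\dots,\mu_N),
\]
with the following properties. The matrices $\Gamma$ and $R$ are smooth, and $\Gamma$ is invertible. The $\mu_j$ are polynomials in $t$ of degree less than $\ell$, with real coefficients that are smooth in $(x,\xi)$. Each coefficient of each $\mu_j-\mu_{j'}$ vanishes either identically or nowhere on $\Omega$.

Property $(H_0)$ holds everywhere, with $\Lambda=0$. Property $(H_\ell)$ implies $\gamma=O(t^\ell)$, since $\Lambda$ is real and diagonal. We show that if $(H_\ell)$ holds on a nonempty $\Omega$, then $(H_{\ell+1})$ holds on a nonempty open subset of $\Omega$. It follows that every nonempty open set contains one on which $(H_\ell)$ holds. This proves the first assertion of the theorem, and the second follows by Baire's theorem. We shrink $\Omega$ and the time interval freely.

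\subsection{Block diagonalization}

Put $j$ and $j'$ in the same block if $\mu_j\equiv\mu_{j'}$. For indices in different blocks, $\mu_j-\mu_{j'}$ is the product of a non-vanishing function and a power $t^p$, with $p<\ell$. For such indices set
\[
Y_{jj'}=-t^\ell R_{jj'}|_{t=0}/(\mu_j-\mu_{j'}),
\]
and set $Y_{jj'}=0$ within blocks. Then $Y$ is smooth and $Y=O(t)$. The commutator $[\Lambda,Y]$ cancels the off-block part of $t^\ell R|_{t=0}$. Replacing $\Gamma$ by $\Gamma(I+Y)$, we obtain
\begin{equation}\label{block}
\Gamma^{-1}M\Gamma=\Lambda+t^\ell R_0(x,\xi)+O(t^{\ell+1}),
\end{equation}
where $R_0$ is block diagonal and the remainder is $t^{\ell+1}$ times a smooth matrix.

\subsection{The next coefficient is diagonalizable}

Fix $(x_0,\xi_0)\in\Omega$ and a block, on which $\Lambda$ equals $\mu$. Near $(0,x_0)$, solve
\[
\p_t\Phi+\mu(t,x,\nabla\Phi)=0,\qquad \Phi(0,x)=x\cdot\xi_0 .
\]
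Let $e$ be a constant vector in the block, and let $\zeta(x)$ be a cut-off supported near $x_0$. For $\la\in\R$ put
\[
v=e^{i\la\Phi}\,\zeta(x)\,\Gamma(t,x,\nabla\Phi)\,
\exp\Big(-\frac{i\la t^{\ell+1}}{\ell+1}R_0(x,\xi_0)\Big)e .
\]
We have $\nabla\Phi=\xi_0+O(t)$. So by \eqref{block}, as long as $|\la|t^{\ell+1}$ stays bounded,
\[
\p_tv+M(t,x,\p_x)v=O(1+|\la|t^{\ell+1})=O(1).
\]

Fix $\varrho\in\R\setminus\{0\}$, and let $t\to0$ in \eqref{dual}, with $\la=(\ell+1)\varrho\,t^{-\ell-1}$. The integral tends to zero. Then let the support of $\zeta$ shrink to $x_0$. We obtain, at the point $(0,x_0,\xi_0)$,
\[
|\Gamma e|\le C\,|\Gamma\exp(-i\varrho R_0)e| ,
\]
with $C$ independent of $e$ and $\varrho$. Hence, on each block, $\exp(i\varrho R_0)$ is bounded for $\varrho\in\R$. So each block of $R_0(x_0,\xi_0)$ is diagonalizable with real eigenvalues.

This holds at every point of $\Omega$. Shrink $\Omega$ so that the number of distinct eigenvalues of each block is constant; this is possible by lower semicontinuity. The eigenvalues and eigenprojections are then smooth. Locally, $R_0$ is therefore diagonalized by a smooth block diagonal matrix, which commutes with $\Lambda$. Finally, shrink $\Omega$ so that each difference of two eigenvalues of $R_0$ vanishes identically or nowhere. Then \eqref{block} gives $(H_{\ell+1})$. \qed

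\section{Proof of Theorem \ref{th:late}: transition at a positive time}

Take the system of Section \ref{sec:flat}, with $q_j=j$ and with zero coefficients in place of the elliptic phases. Choose $j_0$ so that $2t_{j_0}<T/2$. This system is hyperbolic, and Sections \ref{sec:ex} and \ref{sec:un} apply to it unchanged.

Let $n=n_{j_0}$ and $\iota=\iota_n$. At time $2t_{j_0}$, every solution satisfies $P_nu=0$, that is,
\[
u_\iota=\sigma_nz,\qquad z=u_\iota-m_nu_{\iota+1}.
\]
Before time $T/2$, run two more moves. The first has $y_0=y_1=0$, $\alpha=0$ and $\beta=-m_n^{-1}$, and its result is $E_{\iota+1,\iota}(-m_n^{-1})$. After it, $m_nu_{\iota+1}=-z$. The second is the move \eqref{small} with result $E_{\iota,\iota+1}(\sigma_nm_n)$. After it, $u_\iota=0$.

Take $p$ copies of this system, in real form. Let $w$ consist of the real parts of the $p$ components $u_\iota$, and let $v$ consist of the other $7p$ real components. For $t\ge T/2$, continue with
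\[
\p_tw+\zeta(t)A^0(t)\p_xw=0,\qquad \p_tv+\zeta(t)\Lambda\p_xv=0,
\]
where $\zeta$ is smooth and real, vanishes near $T/2$, and equals $1$ for $t\ge T$. The resulting system is hyperbolic whenever $A^0(t)$ has real spectrum. The Fourier transform in $x$ shows that solutions of this last phase are unique in $C^0L^2$. Since $w(T/2)=0$, the solution has $w\equiv0$ for $t\ge T/2$, while the components of $v$ are merely translated. \qed

\end{document}
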